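\documentclass[amsmath,amssymb]{revtex4}

\begin{document}

\title{Complete hydrodynamic spectrum of a fast rotating Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the linearized equations of rotational hydrodynamics for a trapped condensate carrying a dense vortex array. In any harmonic trap the modes are polynomials, which we count degree by degree. In an axisymmetric trap we obtain all of them in product form, for every aspect ratio and rotation frequency, together with their exact dispersion relation and a quantization rule with uniformly bounded error. Each level of the Kelvin law of Chevy and Stringari is shown to be a strict upper bound for an infinite series of modes.
\end{abstract}

\maketitle

\subsection{Introduction}

A condensate stirred at a large angular velocity $\Omega$ fills with a lattice of quantized vortices \cite{AboShaer}. On scales larger than the lattice spacing it flows like a classical compressible fluid in rigid rotation, and its oscillations are governed by pressure and by the Coriolis force \cite{Sedrakian,Cozzini}.

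Chevy and Stringari \cite{CS} reduced this problem to a single equation for the density. They solved it for the surface and scissors modes, and found a branch of Kelvin excitations with angular momentum $-l\hbar$. In a very elongated trap its frequencies in the rotating frame are
\begin{equation}
\omega_{\rm CS}=p(p+1)\,\frac{\Omega\,\omega_z^2}{l\,(\omega_\perp^2-\Omega^2)} ,
\label{CS}
\end{equation}
where $p$ is an axial quantum number. Other special cases are known: low breathing modes \cite{Cozzini,Antezza}, the two-dimensional spectrum \cite{Choi}, Rossby waves \cite{Tercas}, and axisymmetric twisting modes of elongated clouds \cite{Chevy}. The general problem has been separated only without rotation \cite{Fliesser,Csordas}.

Related questions have been studied for planets and stars. The inertial modes of an incompressible ellipsoid are polynomials \cite{Bryan}. They are complete \cite{Backus,Ivers}, and their limiting distribution is known \cite{CdV}. For a spherical body with a power-law density, Wu \cite{Wu} separated the equations in the anelastic approximation, which removes sound, and WKB formulae have been derived in that approximation \cite{Wu,Ivanov}. With compressibility retained, the quadrupolar tidal response in a harmonic potential is known exactly \cite{Goodman}, and modes of ellipsoids have been computed numerically \cite{Vidal}. None of these works gives the spectrum of a trapped cloud, where sound, Coriolis force and centrifugal deformation can be equally important.

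In this paper we obtain that spectrum, with no approximation beyond linearized rotational hydrodynamics. Sect.~B treats arbitrary harmonic traps, for which we prove completeness, count the modes and find the distribution of the low frequencies. In Sect.~C we construct every mode of an axisymmetric trap. In Sect.~D we sort these modes into phonon and Kelvin branches, and show that Kelvin modes exist for every value of the angular momentum. Sect.~E restores the radial quantum number missing from (\ref{CS}) and determines when that law holds. Sect.~F gives one quantization rule for both branches. A technical estimate is proved in Sect.~G.

\subsection{Rotational hydrodynamics and elementary excitations}

We set the atomic mass to one and work in the frame rotating at $\mathbf\Omega\neq0$. The sum of the trapping and centrifugal potentials is static in this frame and equal to $\frac12\sum_i\nu_i^2x_i^2$, with $\nu_i>0$. The direction of $\mathbf\Omega$ is arbitrary. The local chemical potential is $h\propto\rho^{1/s}$ with $s>0$, so that $s=1$ for a Bose gas and $s=3/2$ for a unitary Fermi gas. The linearized equations are \cite{CS}
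\begin{equation}
\partial_t\delta\rho=-\nabla\cdot(\rho_0\mathbf v),\qquad
\partial_t\mathbf v=-\nabla\delta h-2\mathbf\Omega\times\mathbf v .
\label{hydro}
\end{equation}
All frequencies below refer to the rotating frame.

Let $\mu$ be the central chemical potential, and put
\[
X_i=\nu_ix_i/\sqrt{2\mu},\qquad w=1-|\mathbf X|^2,\qquad u=\delta h/\sqrt{2\mu}.
\]
Then $\rho_0\propto w^s$, and the excitation energy is proportional to the squared norm
\[
\int_{|\mathbf X|<1}\left(2s\,w^{s-1}|u|^2+w^s|\mathbf v|^2\right)d^3X .
\]
With these weights, the adjoint of $\partial_i=\partial/\partial X_i$ is $\partial_i^\dagger=X_i-(w/2s)\partial_i$. For a time dependence $e^{-i\omega t}$, equations (\ref{hydro}) say that $\omega$ is an eigenvalue of
\begin{equation}
H=\begin{pmatrix}0&iB^\dagger\\-iB&{\cal C}\end{pmatrix},\qquad
B_i=\nu_i\partial_i,\qquad {\cal C}=-2i\mathbf\Omega\times{} ,
\end{equation}
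acting on $(u,\mathbf v)$. The eigenvalues of ${\cal C}$ are $0$ and $\pm2\Omega$. By a mode we mean a solution of finite norm, in the weak sense against polynomials. This is the condition that no mass crosses the surface.

We first adapt the argument used for incompressible ellipsoids \cite{Backus,Ivers,CdV}. The operator $H$ is symmetric on polynomials and preserves the space $\{\deg u\le N,\ \deg\mathbf v\le N-1\}$. It therefore preserves the part of this space orthogonal to the previous one, which we call shell $N$. Since polynomials are dense, the eigenvectors of the shells form a complete set. Shell $0$ is a constant $u$. Shell $N\ge1$ has dimension
\[
d_N+3d_{N-1}=2d_N+N^2-1,\qquad d_N=(N+1)(N+2)/2 .
\]

To find the static modes, use coordinates $x_\parallel$ along $\mathbf\Omega$ and $\mathbf x_\perp$ across it. Write $w=1-q-c(x_\parallel-\ell)^2$, where $q(\mathbf x_\perp)$ is a positive quadratic form and $\ell(\mathbf x_\perp)$ is linear. For $\omega=0$, $\delta h$ is independent of $x_\parallel$ and $\mathbf v_\perp=\mathbf\Omega\times\nabla\delta h/2\Omega^2$. Integrating the continuity equation over $x_\parallel$ gives $\mathbf v_\perp\cdot\nabla q=0$, so $\delta h$ is a polynomial in $q$. Conversely, each such polynomial gives a solution with $v_\parallel=\mathbf v_\perp\cdot\nabla\ell$. This choice is unique because $\rho_0v_\parallel$ vanishes on the surface. There is thus one static mode in each even shell and none in the odd ones. The other frequencies come in pairs $\pm\omega$, by complex conjugation.

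At most $d_N$ frequencies of a shell are $\ge2\Omega$. Otherwise the span of their eigenvectors would contain a nonzero vector $(0,\mathbf v)$. Since ${\cal C}\le2\Omega$, this vector would be a mode of frequency $2\Omega$, with $\mathbf v$ circularly polarized and $\nabla\cdot(\rho_0\mathbf v)=0$. The amplitude of $\rho_0\mathbf v$ would then be holomorphic or antiholomorphic in each section normal to $\mathbf\Omega$. It vanishes on the boundary of the section, so it would be zero.

Together with $\|{\cal C}\|=2\Omega$ and the min-max principle, this proves the following for any harmonic trap.
\begin{enumerate}
\item The polynomial modes are complete. Shell $N\ge1$ contains exactly $d_N+\lfloor(N^2-1)/2\rfloor$ positive frequencies.
\item The $d_N$ highest lie within $2\Omega$ of the irrotational frequencies of degree $N$ in a trap with frequencies $\nu_i$. All the others are smaller than $2\Omega$.
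\end{enumerate}

We now determine how the low frequencies are distributed. For $\omega\ne0,\pm2\Omega$, eliminating $\mathbf v$ gives the equation of \cite{CS} in the form
\begin{equation}
M(\omega)u=0,\qquad M(\omega)=B^\dagger(\omega-{\cal C})^{-1}B-\omega .
\label{M}
\end{equation}
Fix $0<\omega<2\Omega$, and let $n_+$ be the number of positive eigenvalues of $M$ in shell $N$. Since $M$ is the Schur complement of ${\cal C}-\omega$ in $H-\omega$, the shell has $d_{N-1}+n_+$ frequencies above $\omega$. The number of its frequencies in $(0,\omega]$ is therefore ${\cal N}_N(\omega)=N^2/2-n_++O(N)$.

Identify $u$ with its terms of degree $N$. On these homogeneous polynomials,
\[
2sM=\sum_{i,j}A_{ij}\left(|\mathbf X|^2\partial_i\partial_j+2sX_i\partial_j\right)-2s\omega,
\qquad A_{ij}=\nu_i(\omega-{\cal C})^{-1}_{ij}\nu_j .
\]
For multi-indices with $|\alpha|=|\beta|=b$, the trace of $X^\alpha\partial^\beta$ is $\delta_{\alpha\beta}\,\alpha!\binom{N+2}{b+2}$. To leading order this equals $d_NN^b\langle z^\alpha\bar z^\beta\rangle$, where $\mathbf z$ is uniform on the unit sphere of $\mathbb C^3$. Moving all derivatives to the right, we find for every integer $a\ge0$
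\[
\lim_{N\to\infty}\frac{{\rm tr}\,(2sM)^a}{d_NN^{2a}}
=\left\langle(\mathbf z\cdot\mathbf z)^a(\bar{\mathbf z}\cdot A\bar{\mathbf z})^a\right\rangle
=\left\langle|\mathbf z\cdot\mathbf z|^{2a}\right\rangle\left\langle(\mathbf e\cdot A\mathbf e)^a\right\rangle ,
\]
where $\mathbf e$ is a uniform real unit vector. The last step holds because a rotation invariant linear functional on homogeneous polynomials of degree $2a$ is a multiple of the spherical average. The multiple is fixed by taking $A=1$.

The eigenvalues of $2sM/N^2$ are thus asymptotically distributed as the product of the independent variables $|\mathbf z\cdot\mathbf z|^2$ and $\mathbf e\cdot A\mathbf e$. This distribution has no atom at zero. With $k_i=\nu_ie_i$ we have $\mathbf e\cdot A\mathbf e=k_\parallel^2/\omega-\omega k_\perp^2/(4\Omega^2-\omega^2)$, and hence
\begin{equation}
\lim_{N\to\infty}\frac{{\cal N}_N(\omega)}{N^2/2}
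={\rm Prob}\left\{\frac{2|\mathbf\Omega\cdot\mathbf k|}{|\mathbf k|}<\omega\right\}.
\label{weyl}
\end{equation}
This is the compressible counterpart of the law of \cite{CdV}. It does not depend on the equation of state.

\subsection{Exact modes of an axisymmetric trap}

From now on $\mathbf\Omega$ points along $z$, with $\nu_1=\nu_2=\nu=(\omega_\perp^2-\Omega^2)^{1/2}$ and $\nu_3=\omega_z$. We write $\mathbf X=(X,Y,Z)$ and $r^2=X^2+Y^2$. Each shell $N\ge1$ splits into sectors $u\propto e^{im\theta}$, for which we put
\[
l=|m|\le N,\qquad N-l=2J+\epsilon,\qquad \epsilon\in\{0,1\}.
\]
Let $K_z=\partial_Z^\dagger\partial_Z$ and $K_\perp=\partial_X^\dagger\partial_X+\partial_Y^\dagger\partial_Y$. Then $(\partial_X\pm i\partial_Y)^\dagger(\partial_X\pm i\partial_Y)=K_\perp\mp m$, and
\begin{equation}
M(\omega)=\frac{\omega_z^2K_z}{\omega}
+\frac{\nu^2}{2}\left[\frac{K_\perp-m}{\omega-2\Omega}+\frac{K_\perp+m}{\omega+2\Omega}\right]-\omega .
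\label{Maxi}
\end{equation}
Equation (\ref{M}) becomes
\begin{equation}
(K_z-\gamma K_\perp)u=\Lambda u,\qquad
\gamma=\frac{\nu^2\omega^2}{\omega_z^2(4\Omega^2-\omega^2)},\qquad
\Lambda=\frac{\omega^2}{\omega_z^2}-\frac{2m\Omega}{\omega}\gamma .
\label{T}
\end{equation}
This is the equation of a non-rotating cloud whose squared anisotropy $-\gamma$ depends on the frequency, and is negative below $2\Omega$.

The leading terms in a sector are spanned by $E_j=(X\pm iY)^lr^{2n}Z^p$, where
\[
j=0,\dots,J,\qquad p=2j+\epsilon,\qquad n=J-j,\qquad N=l+p+2n .
\]
Up to terms of lower degree,
\[
K_zE_j=\lambda_pE_j+\frac{p(p-1)}{2s}E_{j-1},\qquad
K_\perp E_j=\kappa_nE_j+\frac{2n(n+l)}{s}E_{j+1},
\]
with $\lambda_p=p(p+2s-1)/2s$ and $\kappa_n=l+2n+2n(n+l)/s$. In particular the eigenvalues of $K_z$ and $K_\perp$ are the $\lambda_p$ and the $\kappa_n$. The exact dispersion relation is $\Delta_{J+1}=0$, where $\Delta_{-1}=0$, $\Delta_0=1$ and
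\begin{equation}
\Delta_{j+1}=(\lambda_p-\gamma\kappa_n-\Lambda)\Delta_j
+\frac{\gamma}{s^2}\,p(p-1)(n+1)(n+l+1)\,\Delta_{j-1}.
\label{disp}
\end{equation}
The operator $K_z-\gamma K_\perp$ is self-adjoint, and for $\gamma\ne0$ its matrix is irreducible and tridiagonal. Its eigenvalues $\Lambda_0(\gamma)<\dots<\Lambda_J(\gamma)$ therefore never cross, and $\Lambda_j(0)=\lambda_p$.

For $\gamma\neq0,-1$ the eigenfunctions follow from the method that Niven and Stieltjes used for ellipsoidal harmonics \cite{Niven,Stieltjes}. We try
\begin{equation}
u=(X\pm iY)^lZ^\epsilon\prod_{k=1}^J\phi_{t_k},\qquad
\phi_t=\frac{r^2}{1+\gamma t}+\frac{Z^2}{1-t}-1 .
\label{product}
\end{equation}
With $(a_1,a_2,a_3)=(-\gamma,-\gamma,1)$ one has
\[
K_z-\gamma K_\perp=\sum_ia_i\Big(X_i\partial_i+\frac{\phi_0}{2s}\partial_i^2\Big),\qquad
\sum_ia_i\,\partial_i\phi_t\,\partial_i\phi_{t'}=4\,\frac{\phi_t-\phi_{t'}}{t-t'} .
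\]
The product rule then gives
\[
\frac{(K_z-\gamma K_\perp)u}{u}=\epsilon-\gamma l+\sum_k\frac2{t_k}-\frac2s\sum_k\frac{\phi_0}{\phi_{t_k}}F_k ,
\]
where
\begin{equation}
F_k=\frac s{t_k}+\frac{(l+1)\gamma}{1+\gamma t_k}-\frac{\epsilon+1/2}{1-t_k}+\sum_{i\ne k}\frac2{t_k-t_i}.
\label{bethe}
\end{equation}
So (\ref{product}) is an eigenfunction, with eigenvalue $\epsilon-\gamma l+\sum_k2/t_k$, whenever all the $F_k$ vanish.

The three points $0$, $1$ and $-1/\gamma$ delimit two bounded intervals. One of them is $(0,t_*)$, where $t_*=1$ if $\gamma>-1$ and $t_*=-1/\gamma$ if $\gamma<-1$. Place $j$ of the $t_k$ in this interval and $J-j$ in the other, and maximize
\[
\prod_k\Pi(t_k)\prod_{i<k}(t_i-t_k)^2,\qquad
\Pi(t)=|t|^s|1+\gamma t|^{l+1}|1-t|^{\epsilon+1/2}.
\]
The maximum is attained at distinct interior points, where all the $F_k$ vanish. This yields one eigenfunction for each $j=0,\dots,J$.

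To identify its eigenvalue $\Lambda$, put $Q(t)=\prod_k(t-t_k)$, $f=|1+\gamma t|^{l/2}|1-t|^{\epsilon/2}Q$, and
\[
P=t(1-t)(1+\gamma t),\qquad g=\frac st+\frac{\gamma}{1+\gamma t}-\frac1{2(1-t)} .
\]
Consider the rational function $V=-4P(f''+gf')/f$. Its residue at $t_k$ is proportional to $F_k$, so it vanishes. There is no pole at $t=0$ or $t=1$. The pole at $-1/\gamma$ is fixed by the exponent $l/2$, and the linear growth at infinity by $f\propto|t|^{N/2}$. Finally $V(0)=-4sf'(0)/f(0)=2s\Lambda$. Hence $f$ solves the Heun-type equation
\begin{equation}
f''+gf'+\frac{V}{4P}f=0,\qquad
V=2s\Lambda+N(N+2s+1)\gamma t-\frac{l^2\gamma(1+\gamma)t}{1+\gamma t}.
\label{heun}
\end{equation}

Written for $Q$, this is a Sturm-Liouville equation with leading coefficient $\Pi$, which vanishes at both ends of $(0,t_*)$. Its solution regular at $t=0$ is unique up to a factor, so different $j$ give different $\Lambda$. Since $P>0$ on $(0,t_*)$, Sturm's comparison theorem shows that $\Lambda$ increases with the number of zeros there. The product with $j$ points in $(0,t_*)$ therefore has eigenvalue $\Lambda_j(\gamma)$, and the products exhaust the sector.

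\subsection{Phonon and Kelvin branches}

It remains to solve $\Lambda_j(\gamma(\omega))=\Lambda(\omega)$ for $\omega>0$. This is the equation $\beta_j(\omega)=0$, where $\beta_j=\omega_z^2(\Lambda_j-\Lambda)/\omega$ is the $j$th eigenvalue of $M(\omega)$. The operators $K_z$ and $K_\perp\pm m$ are non-negative, so (\ref{Maxi}) gives $dM/d\omega\le-1$. Each $\beta_j$ thus has at most one root in $(0,2\Omega)$ and at most one in $(2\Omega,\infty)$. Their existence is decided by the following limits.

As $\omega\to0^+$, $\beta_j\to+\infty$ if $p\ge1$. For $p=0$ the limit is $m\nu^2/2\Omega$, which is the value at $\omega=0$ of the regular part of (\ref{Maxi}). As $\omega\to\infty$, every $\beta_j$ tends to $-\infty$.

Near $2\Omega$ the behavior depends on the sign of $m$. If $m<0$, then $K_\perp-m$ is positive definite, and every $\beta_j$ tends to $-\infty$ from the left and to $+\infty$ from the right. If $m\ge0$, then $K_\perp-m$ has a one-dimensional kernel. The same limits hold, except that $\beta_J$ from the left and $\beta_0$ from the right tend to a finite value $\beta_*$. This value is the average of the regular part of $M$ in the kernel.

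The kernel is spanned by $(X+iY)^m$ times a polynomial of degree $N-m$ in $Z$. Orthogonality to lower degrees makes this the Gegenbauer polynomial for the weight $(1-Z^2)^{m+s}$. Integrating over $r$ and using Gegenbauer's equation gives $\langle K_z\rangle=(N-m)(N+m+2s+1)/[2(m+s+1)]$, so that
\begin{equation}
4\Omega\beta_*=\omega_z^2\,\frac{(N-m)(N+m+2s+1)}{m+s+1}+m\nu^2-8\Omega^2 .
\label{thr}
\end{equation}

We can now list the positive frequencies of the sector $(N,m)$, for any trap anisotropy and any $0<\Omega<\omega_\perp$.
\begin{enumerate}
\item There is exactly one \emph{Kelvin mode}, with $0<\omega<2\Omega$, for each $j$ such that
\[
p\ge1\quad(m<0),\qquad p\ge1\ \text{and}\ n\ge1\quad(m=0),\qquad n\ge1\quad(m>0).
\]
\item There are $J+1$ \emph{phonons}. For $m<0$ all of them lie above $2\Omega$, one for each $j$. For $m\ge0$ this is true for $j=1,\dots,J$.
\item For $m\ge0$ the remaining phonon lies above $2\Omega$ (with $j=0$), at $2\Omega$, or below $2\Omega$ (with $j=J$), according as (\ref{thr}) is positive, zero or negative.
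\end{enumerate}
The case $\beta_*=0$ follows by continuity, since the slope bound keeps this last root within $|\beta_*|$ of $2\Omega$. Summing over $m$ gives $d_N$ phonons and $\lfloor(N^2-1)/2\rfloor$ Kelvin modes. By Sect.~B nothing is missing. When $\Omega\to0$ the phonons tend to the irrotational modes and the Kelvin frequencies vanish.

The known solutions are the smallest cases of (\ref{disp}). For $J=0$ and $m=\pm l$ it reads
\[
(\omega^2-\epsilon\omega_z^2)(\omega\pm2\Omega)=l\nu^2\omega ,
\]
which contains the surface and scissors modes of \cite{CS}. For $N=2$, $m=0$ and $s=1$ it gives the breathing modes of \cite{Cozzini}, $(\omega^2-4\omega_\perp^2)(\omega^2-3\omega_z^2)=2\nu^2\omega_z^2$.

Unlike the kelvons of a single vortex, the Kelvin modes of the array are not restricted to $m<0$. The first one with positive angular momentum has $N=3$ and $m=1$. For $s=1$ it solves
\[
(\Lambda+7\gamma)(\Lambda+\gamma-3)+4\gamma=0 .
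\]
In a slowly rotating isotropic trap this gives $\omega/\Omega\to12/(13+\sqrt{457})\simeq0.349$.

\subsection{Kelvin spectrum}

In the rest of the paper $s=1$. Below $2\Omega$ we have $\gamma>0$. Setting $t=\sigma=1-\zeta^2$ turns (\ref{heun}) into
\begin{equation}
-\frac{d}{d\zeta}\left[\sigma(1+\gamma\sigma)\frac{df}{d\zeta}\right]
+\gamma\sigma\left[\frac{l^2(1+\gamma)}{1+\gamma\sigma}-N(N+3)\right]f=2\Lambda f .
\label{SL}
\end{equation}
The function $f=\zeta^\epsilon(1+\gamma\sigma)^{l/2}Q(\sigma)$ is smooth on $[-1,1]$ and has $p$ zeros. Hence $2\Lambda_j$ is eigenvalue number $p$ of (\ref{SL}), counted from zero.

By the min-max principle, $\Lambda_j$ decreases strictly with $N$ at fixed $l$, $p$ and $\gamma$. Put
\[
\bar\kappa=[N(N+3)-l^2]/2\ \ge\ \kappa_J .
\]
Using polynomials of degree $\le p$ as trial functions, we also get
\begin{equation}
\Lambda_j\le(1+\gamma)\lambda_p+\gamma^2l^2/2-c_p\gamma\bar\kappa ,
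\label{trial}
\end{equation}
where $c_p>0$ is the minimum of $\int\sigma f^2/\int f^2$ over these polynomials. So $\beta_j(\omega)$ decreases with $N$ at each $\omega\in(0,2\Omega)$, and is eventually negative. At fixed $m$ and $p$, the Kelvin frequencies therefore decrease strictly with $n$ and tend to zero.

Take now $m=-l<0$ and $p\ge1$. Write $\Lambda_j=\lambda_p-\gamma G$. Since $l\le K_\perp\le\kappa_J$, we have $l\le G\le\bar\kappa$. With $y=\omega/2\Omega$ and $y_0=\omega_{\rm CS}/2\Omega=\lambda_p\omega_z^2/l\nu^2$, the dispersion relation takes the exact form
\begin{equation}
\frac{y_0}{y}=\frac{1+Gy/l}{1-y^2}+\frac{4\Omega^2}{l\nu^2}\,y .
\label{exact}
\end{equation}
We measure the departure from (\ref{CS}) by the parameter
\[
\eta=\frac{y_0}{l}\left(\bar\kappa+\frac{4\Omega^2}{\nu^2}\right).
\]

Equation (\ref{exact}) shows at once that $y<y_0$. Multiplying it by $1-y^2$ gives $y_0/y\le1+\eta+y_0y$, and $y_0y\le\eta$ because $y<1$ and $\bar\kappa\ge l$. Thus, in every trap and for all $l$, $p$ and $n$,
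\begin{equation}
\frac{\omega_{\rm CS}}{1+2\eta}\le\omega<\omega_{\rm CS}.
\label{bounds}
\end{equation}

Conversely, suppose that $\omega/\omega_{\rm CS}\to1$ along some sequence of traps and quantum numbers with $p$ bounded. By (\ref{exact}), the quantities $y$, $Gy/l$ and $\Omega^2y/l\nu^2$ tend to zero. From
\[
\frac{\gamma}{\lambda_p}=\frac{y}{y_0}\,\frac{y}{l(1-y^2)}
\]
we get $\gamma G\to0$, and hence $\gamma l\to0$. Inequality (\ref{trial}) reads $c_p\gamma\bar\kappa\le\gamma G+\gamma\lambda_p+\gamma^2l^2/2$, so $\gamma\bar\kappa\to0$. This means that $\bar\kappa y/l\to0$, and therefore $\eta\to0$.

Finally, let $\omega_z\to0$ with the other parameters fixed. Then $\gamma=O(\omega_z^2)$ and $G=G_0+O(\gamma)$, where $G_0$ follows from first order perturbation theory in (\ref{SL}). For $f$ the normalized Legendre polynomial of degree $p$,
\[
\int\sigma f^2d\zeta=\frac{2(p^2+p-1)}{(2p-1)(2p+3)},\qquad
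\int\sigma^2f'^2d\zeta=\frac{2p^2(p+1)^2}{(2p-1)(2p+3)},
\]
and $G_0=\bar\kappa\int\sigma f^2-\frac12\int\sigma^2f'^2$.

The status of the law (\ref{CS}) is therefore as follows.
\begin{enumerate}
\item Each level $\omega_{\rm CS}$ lies strictly above an infinite series of Kelvin modes $n=0,1,\dots$, whose frequencies decrease to zero and obey (\ref{bounds}).
\item For bounded $p$, the ratio $\omega/\omega_{\rm CS}$ tends to one if and only if $\eta\to0$.
\item In an elongated trap the series is resolved according to
\begin{align}
\frac{\omega}{\omega_{\rm CS}}&=1-\frac{\omega_{\rm CS}}{2l\Omega}\left(G_0+\frac{4\Omega^2}{\nu^2}\right)+O(\omega_z^4),\\
G_0&=\frac{[N(N+3)-l^2](p^2+p-1)-p^2(p+1)^2}{(2p-1)(2p+3)},\nonumber
\end{align}
with $N=l+p+2n$.
\end{enumerate}

\subsection{A quantization rule for all modes}

We now give a formula that is not limited to small $\eta$, to negative $m$ or to the Kelvin branch. For $\omega>0$ with $\omega\ne2\Omega$ and $\gamma\neq-1$, define
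\begin{align}
\Phi(\omega)&=\frac1{2\pi}\int_0^{t_*}\left[\frac{W(t)}{t(1-t)(1+\gamma t)}\right]_+^{1/2}dt,
\label{phi}\\
W&=2\Lambda+N(N+3)\gamma t-\frac{l^2\gamma(1+\gamma)t}{1+\gamma t}-\gamma(1-t)-\frac{t(1+\gamma t)}{4(1-t)} .
\nonumber
\end{align}
Here $[\,\cdot\,]_+$ is the positive part, and $\gamma$ and $\Lambda$ are the explicit functions of $\omega$ in (\ref{T}). The last two terms of $W$ are corrections of Langer type.

Removing the first derivative from (\ref{heun}) gives a normal form with coefficient
\[
I=\frac V{4P}-\frac{g'}2-\frac{g^2}4=\frac W{4P}+\frac18\sum_{i<k}(\chi_i-\chi_k)^2 ,
\]
where the three $\chi_i$ are $1/t$, $1/(t-1)$ and $1/(t+1/\gamma)$. The substitution $e^x=t/(t_*-t)$ maps $(0,t_*)$ onto the real line. It leads to
\[
\psi''(x)+R\psi=0,\qquad R=\dot t^{\,2}I-1/4,\qquad \dot t=dt/dx ,
\]
and $\psi$ has the same zeros as $f$. The third singular point is sent to a negative value $-e^{x_0}$ of $e^x$. Up to a common term, the three products $\dot t\chi_i$ are $1$, $0$ and $\vartheta=1/(1+e^{x_0-x})$. Therefore
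\[
R=\dot t^{\,2}\,\frac W{4P}-\frac{\vartheta(1-\vartheta)}4 .
\]
The square root of the last term has integral $\pi/2$, so $\pi^{-1}\int R_+^{1/2}dx$ differs from $\Phi$ by at most $1/2$.

The function $R$ is rational in $e^x$, of degree at most four, with poles only at negative values of $e^x$. By Sect.~G, any nonzero real solution of (\ref{heun}) then has $\Phi+O(1)$ zeros in $(0,t_*)$, with an absolute constant.

For a mode, the number of these zeros is $j$. For a general $\omega$, call it $\cal Z$ and compare with the $J+1$ solutions of Sect.~C. Sturm's theorem shows that the number of $j$ with $\Lambda_j(\gamma)<\Lambda$ differs from $\min(J+1,{\cal Z})$ by at most two. These are the $j$ with $\beta_j(\omega)<0$. By Sect.~D, all of them but at most one have a root below $\omega$ on the same side of $2\Omega$.

We conclude that there is a constant $C_0$, \emph{independent of $\omega_\perp$, $\omega_z$, $\Omega$, $N$, $m$ and $\omega$}, with the following properties at every $\omega$ where $\Phi$ is defined.
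\begin{enumerate}
\item Every mode with label $j$, phonon or Kelvin, satisfies
\begin{equation}
|\Phi(\omega)-j|\le C_0 .
\label{rule}
\end{equation}
\item The number of frequencies of the sector $(N,m)$ in $(0,\omega)$ if $\omega<2\Omega$, or in $(2\Omega,\omega)$ if $\omega>2\Omega$, differs from $\min(J+1,\Phi(\omega))$ by at most $C_0$.
\end{enumerate}
A bounded error is the best possible order, since the count is a step function. We have not computed $C_0$.

As an application, fix the trap and $m$, and let $N\to\infty$. For $\omega<2\Omega$, dominated convergence gives $\Phi/N\to\pi^{-1}\arctan\sqrt\gamma$, which is continuous and strictly increasing in $\omega$. If $p/N$ converges to $\alpha\in(0,1)$, the Kelvin frequency therefore converges to
\begin{equation}
\omega=2\Omega\left[1+\frac{\omega_\perp^2-\Omega^2}{\omega_z^2}\cot^2\frac{\pi\alpha}{2}\right]^{-1/2},
\end{equation}
for either sign of $m$ and for $m=0$. This is a law of the inertial wave type \cite{Wu,Ivanov}, here for a compressible cloud of any shape of revolution. It is linear in $p/N$ for small $\alpha$, whereas (\ref{CS}) is quadratic in $p$.

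All these statements concern the coarse grained equations (\ref{hydro}). They apply to a real condensate for wavelengths larger than the vortex spacing, and as long as lattice elasticity and vortex line tension can be neglected.

\subsection{Counting zeros}

We prove the estimate used in Sect.~F. \emph{Let $R$ be a real rational function of $e^x$, of degree at most four, with no pole at a non-real or positive value of $e^x$. On any bounded interval, the number of zeros of a nonzero real solution of $\psi''+R\psi=0$ differs from $\pi^{-1}\int R_+^{1/2}dx$ by at most an absolute constant.} The bound then passes to the whole line.

It suffices to cut the interval into a bounded number of pieces and to bound the error on each. Where $R\le0$ there is at most one zero and the integral vanishes. Where $R>0$, put $L=R'/R$. The error is at most $1$ plus a constant times either of the integrals
\begin{equation}
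\text{(a)}\quad\int|L|\,dx,\qquad\qquad
\text{(b)}\quad\int R^{-1/2}\left(L^2+|L'|\right)dx .
\end{equation}
For (a), the Pr\"ufer angle defined by $\tan\varphi=R^{1/2}\psi/\psi'$ obeys $\varphi'=R^{1/2}+(L/4)\sin2\varphi$. For (b), use the Liouville-Green transformation \cite{Olver}. As a function of $\int R^{1/2}dx$, the quantity $R^{1/4}\psi$ solves an oscillator equation with coefficient $1+R^{-3/4}(R^{-1/4})''$, and its ordinary Pr\"ufer angle gives the bound.

Factorize $R=c\,e^{k_0x}\prod_i(e^x-e^{b_i})^{\pm1}$ with $|{\rm Im}\,b_i|\le\pi$. There are at most eight factors, and the poles have $|{\rm Im}\,b_i|=\pi$. Let $\xi$ be the point nearest to $x$ among the ${\rm Re}\,b_i$ (or $\xi=0$ if there is none), and let $\tau=|x-\xi|$. Cut at the points ${\rm Re}\,b_i$, at the midpoints between neighbors, at $\tau=1$ and at $\tau=|b_i-\xi|$. The number of pieces is bounded, and $R$ has a fixed sign on each. Consider a piece with $R>0$. Below, $\asymp$ means equality up to absolute factors.

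\emph{Pieces with $\tau\le1$.} Here $|x-b_i|\asymp\max(\tau,|b_i-\xi|)$, so each factor of $R$ is comparable either to a constant or to a constant times $\tau$. The poles are of the first kind. Thus $R\asymp A\tau^k$ with $A>0$ and $0\le k\le4$. The logarithmic derivative of a factor is $\pm1/(1-e^{b_i-x})$, which gives $L=O(\tau^{-1})$ and $L'=O(\tau^{-2})$. Put $\tau_0=A^{-1/(k+2)}$. The part $\tau\le\tau_0$ has length at most $\tau_0$, and there $R=O(\tau_0^{-2})$. Both the number of zeros and the phase integral are then bounded. On the part $\tau\ge\tau_0$, the integral (b) is at most of order
\[
A^{-1/2}\int_{\tau_0}^\infty\tau^{-2-k/2}d\tau\le1 .
\]

\emph{Pieces with $\tau\ge1$.} Here $L=k+O(e^{-\tau})$ with a fixed bounded integer $k$, and $L'=O(1)$. Thus $R\asymp Ae^{kx}$. If $k=0$, the integral (a) is bounded. If $k\ne0$, let $x_1$ solve $Ae^{kx_1}=1$. On the side where $Ae^{kx}\ge1$, the integral (b) is of order $\int R^{-1/2}dx=O(1)$. On the other side $R\le c'e^{-|x-x_1|}$ with $c'$ absolute, so the phase integral is bounded. The number of zeros is bounded as well, by Sturm comparison with the Bessel solution $J_0(2\sqrt{c'}\,e^{-|x-x_1|/2})$. This completes the proof.

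\end{document}
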